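\documentclass[aps,prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\cH}{\mathcal{H}}
\begin{document}

\title{AC field induced complete rectification and universal scattering in tunnel junctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how far an ac force $f(t)$ can control electron transmission through a rectangular
barrier of $N=2l+1\ge5$ sites in a uniform tight-binding chain. For a high barrier near a photon
resonance we prove that the waveform alone can send any $N$ orthonormal incoming states
{\it exactly} to any $N$ prescribed orthonormal outgoing states. Five sites therefore form an ideal
diode, $\Delta T=T^{LR}-T^{RL}=1$, with elastic transmission, whenever each electrode has $M\ge2$
open sidebands. For $M=1$ the asymmetry vanishes identically. With $2M+1$ sites every unitary
scattering matrix is obtained, whereas no junction with fewer than $2M-O(\sqrt{M\ln M})$ sites can
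achieve this, however it is driven. For $M=2$, two harmonics bring $\Delta T$ arbitrarily close to one.
\end{abstract}

\maketitle

The conversion of an ac force with zero mean into a directed current is common to many classical
and quantum systems \cite{Reimann}. A symmetry analysis shows when such a current is forbidden
\cite{FYZ}. It does not show how strong the rectification can become once it is allowed.

For tunnel junctions this problem was taken up by Fistul, Miroshnichenko and Flach \cite{FMF}. They
applied the force
\begin{equation}\label{two}
f(t)=f_1\sin\omega t+f_2\sin(2\omega t+\varphi)
\end{equation}
to a symmetric barrier of five sites and studied the difference $\Delta T=T^{LR}-T^{RL}$ of the
transmission coefficients in opposite directions. For elastic scattering they predicted $\Delta T=0$
at $\varphi=\pm\pi/2$, and they reported numerical values up to $0.043$ at other phases. However, a
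lossless scatterer with one open channel per electrode has $\Delta T=0$ by unitarity, as stressed in
Ref.~\cite{LSK}. We will see that this covers the parameters of Ref.~\cite{FMF}.

When inelastic channels are open, rectification is possible even with a time-reversal symmetric
force \cite{MB,KLH}, and harmonic mixing has been studied and optimized numerically \cite{KLH,RG}.
Nearly one-way resonant transport is known for asymmetric double dots with weak contacts
\cite{SW,SHK}. One-way transmission also occurs between two differently driven half-chains
\cite{GPH}. These mechanisms use an asymmetry that is built into the device.

Photonics has posed a more general problem, that of producing a {\it prescribed} scattering matrix
by periodic modulation. The closest result known to us is due to Buddhiraju {\it et al.} \cite{Fan}.
They approximate $n\times n$ unitary matrices numerically, with very high fidelity, using $O(n)$
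separately modulated multimode rings. The sufficiency of these resources is argued there by counting
parameters. We know of no proof of exact universality with a single control, and of no matching
bound on the size of a periodically driven scatterer.

In this Letter we obtain both, for the junction of Ref.~\cite{FMF}. The barrier is flat and mirror
symmetric, all hoppings are equal, and the only control is the uniform force. In particular we
determine the largest possible $\Delta T$ at every energy and frequency. All results are derived
analytically.

We set $\hbar$ and the hopping equal to one and count energy from the band center:
\begin{equation}\label{model}
i\dot\psi_n=-\psi_{n+1}-\psi_{n-1}+V_n\psi_n,\qquad
V_n=\begin{cases}U_0+nf(t),&|n|\le l,\\ 0,&|n|>l.\end{cases}
\end{equation}
The barrier has $N=2l+1$ sites. The force has period $\tau=2\pi/\omega$ and zero mean. Brackets
$\langle\cdot\rangle$ denote the time average, which also defines the scalar product
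$(\cdot,\cdot)$ and the norm of periodic functions.

An electron of energy $E\in(-2,2)$ is coupled to the sidebands $E_m=E+m\omega$. Define $\lambda_m$
by $\lambda_m+\lambda_m^{-1}=-E_m$. The $M$ channels with $|E_m|<2$ are {\it open}, and for them
$\lambda_m=e^{iq_m}$ with $0<q_m<\pi$. For the closed channels $\lambda_m$ is real,
$|\lambda_m|\le1$, and $\lambda_m\simeq-1/E_m$ at large $|m|$. In the left ($\sigma=-$) and right
($\sigma=+$) electrodes we write, for $j\ge1$,
\begin{equation}\label{lead}
\chi_{\sigma j}(t)\equiv e^{iEt}\psi_{\sigma(l+j)}
=\sum_{m\ {\rm open}}\frac{x_{\sigma m}e^{-iq_mj}+y_{\sigma m}e^{iq_mj}}{\sqrt{\sin q_m}}\,e^{-im\omega t}
+\sum_{m\ {\rm closed}}d_{\sigma m}\lambda_m^{j}e^{-im\omega t}.
\end{equation}
The Floquet scattering matrix \cite{MB} is defined by $y=Sx$, where $x,y\in\mathbb{C}^{2M}$. We
denote the basis vectors by $|L,m\rangle$ and $|R,m\rangle$. Then
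$T^{LR}(E_m)=\sum_{m'}|S_{Rm',Lm}|^2$, and similarly for $T^{RL}$.

Write $U_0=E+K\omega+\delta$ with an integer $K$, and let $\dot A=f$. Inside the barrier we use the
periodic amplitudes $\phi_n=e^{i(E+K\omega)t+inA}\psi_n$. The force then enters only through
\begin{equation}\label{phases}
\alpha=e^{iA},\qquad \beta_\pm=e^{-iK\omega t\mp ilA}.
\end{equation}
Let $Z|n\rangle=|n+1\rangle$ be the shift within the barrier, with $Z|l\rangle=0$. Let
$B\phi=(\beta_-\phi_{-l},\beta_+\phi_l)$, and let $\Lambda$ multiply the harmonic $e^{-im\omega t}$
by ${\rm Re}\,\lambda_m$. For open $m$ put $(C\phi)_{\sigma m}=\sqrt{\sin q_m}\,(B\phi)_{\sigma m}$.

Matching requires that Eq.~(\ref{lead}) at $j=0$ equal $B\phi$. The $m$th harmonic of
$\chi_{\sigma1}$ is then $\lambda_m(B\phi)_{\sigma m}-2i\sqrt{\sin q_m}\,x_{\sigma m}$, the last term
being absent in closed channels. Thus Eq.~(\ref{model}) becomes
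\begin{equation}\label{basic}
\cH\phi=iC^\dagger(x-y),\qquad C\phi=x+y,\qquad
\cH=i\partial_t-\delta+\alpha Z+\bar\alpha Z^\dagger+B^\dagger\Lambda B .
\end{equation}
The operator $\cH$ is self-adjoint and has a compact resolvent. Every null vector of
$\cH\pm iC^\dagger C$ is annihilated by $C$. Hence, by the Fredholm alternative,
$(\cH+iC^\dagger C)\phi=2iC^\dagger x$ is solvable for each $x$, and $y$ is unique. Since
$(\phi,\cH\phi)$ is real, $|x|=|y|$ and $S$ is unitary.

Unitarity gives a well known restriction. If $S_{LL}$ is the left reflection block, then both
$\sum_mT^{LR}(E_m)$ and $\sum_mT^{RL}(E_m)$ equal $M-{\rm tr}\,S_{LL}^\dagger S_{LL}$. Therefore
\begin{equation}\label{sum}
\sum_{m\ {\rm open}}\Delta T(E_m)=0 ,
\end{equation}
and $\Delta T=0$ if $M=1$. In our units Ref.~\cite{FMF} has $l=2$, $U_0=100$ and $\omega=50$, while
the bandwidth is $4$. So $M=1$, and the value $0.043$ cannot be a property of Eq.~(\ref{model}).

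Our results are the following three statements.

{\bf (I)} {\it Let $l\ge2$, $\omega>0$ and $|E|<2$. There are $K_0$ and $\delta_0>0$ such that every
barrier $U_0=E+K\omega+\delta$ with $K\ge K_0$ and $|\delta|\le\delta_0$ has the following property.
For any $r\le\min(N,2M)$ and any two orthonormal systems $x_1,\dots,x_r$ and $y_1,\dots,y_r$, there is
a force $f(t)$ with zero mean and finitely many harmonics of $\omega$ for which $Sx_j=y_j$ for all $j$.}

{\bf (II)} {\it Let $M\ge2$. There is a unitary matrix $S_*$ with the following property. Take any
junction of $N$ sites attached to the ends of the same electrodes, with an arbitrary bounded
$\tau$-periodic Hermitian Hamiltonian, couplings included. If its scattering matrix agrees with $S_*$
on a subspace of dimension $r$, then $r\le N+c_*\sqrt{M\ln M}$. Here $c_*$ is an absolute constant.}

{\bf (III)} {\it Let $l\ge1$, $M=2$, $0<s_0<1/4$ and $\epsilon>0$. There are a barrier height $U_0$
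and a force (\ref{two}) with $\varphi=\pi/2$ and $\big||f_2/f_1|-s_0\big|<\epsilon$ for which
$\Delta T(E)>1-\epsilon$.}

If a second channel $m_1$ is open, we may prescribe in (I)
$|L,0\rangle\to|R,0\rangle$ and $|R,0\rangle\to|R,m_1\rangle$. An electron from the left is then
transmitted with certainty and keeps its energy. An electron from the right is reflected with
certainty. A second channel is open precisely when $\omega<2+|E|$. Hence for every $l\ge2$
\begin{equation}\label{law}
\max_{U_0,\,f}\Delta T(E)=\begin{cases}1,&\omega<2+|E|,\\ 0,&\omega\ge2+|E|.\end{cases}
\end{equation}
For $N\ge2M$, statement (I) gives every matrix in $U(2M)$. Together with (II) it shows that, for
$M\ge2$, the least number of sites of a universal junction satisfies
\begin{equation}\label{size}
2M-c_*\sqrt{M\ln M}\le N_{\min}\le2M+1 .
\end{equation}
Thus the flat barrier with a single control is asymptotically optimal among all junctions.

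The derivations of (I) and (III) use an {\it exact reduction} of the Feshbach type \cite{Feshbach}.
Let $P$ project on $N$ orthonormal smooth periodic functions $e_j(t)$, and let $Q=1-P$. Suppose that
$Q\cH Q$ has an inverse $G$ on the range of $Q$, and define the finite matrices
\begin{equation}\label{hwk}
h=P(\cH-\cH G\cH)P,\qquad w=C(1-G\cH)P,\qquad k=CGC^\dagger .
\end{equation}
Here $h$ and $k$ are Hermitian. Put $z=P\phi$ and eliminate $Q\phi=iGC^\dagger(x-y)-G\cH z$ from
Eq.~(\ref{basic}). We find that $y=Sx$ if and only if some $z\in\mathbb{C}^N$ satisfies
\begin{equation}\label{red}
hz=iw^\dagger(x-y),\qquad wz+ik(x-y)=x+y .
\end{equation}

The definitions (\ref{hwk}) make sense for arbitrary bounded periodic functions $\alpha,\beta_\pm$,
and they have a useful {\it continuity property}. Suppose that $\alpha^{(\nu)}$ and
$\beta^{(\nu)}_\pm$ are uniformly bounded and converge weakly, that $\delta^{(\nu)}$ converges, and
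that $G$ exists for the limiting coefficients. Then $G^{(\nu)}$ exists for large $\nu$, and $h,w,k$
converge to their limiting values.

To prove this, let $\xi_\nu=Q\xi_\nu$ be bounded in norm, and let $Q\cH^{(\nu)}\xi_\nu=g_\nu$ converge
weakly to $g$. The equation bounds $\|\dot\xi_\nu\|$, so a subsequence of $\xi_\nu$ converges uniformly
to some $\xi$. The operator $\Lambda$ is compact, so $\Lambda B^{(\nu)}\xi_\nu$ converges in norm. Every
term of the equation now has a weak limit, and $Q\cH\xi=g$. This is impossible if $g=0$ and
$\|\xi_\nu\|=1$. Hence the $G^{(\nu)}$ exist and are uniformly bounded, and $G^{(\nu)}g_\nu\to Gg$ in
norm. Each entry of $h,w,k$ consists of products of a weakly convergent and a norm convergent
sequence, which proves the claim. Applied to convergent sequences of parameters, the same argument
gives continuity and uniform convergence on compact families.

We now derive (I) in four steps. In the first two, $\alpha$, $\beta_-$ and $\beta_+$ are treated as
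independent controls, with $\delta=0$. The third step reproduces them with a single force. The fourth
removes all the errors.

{\it First}, we choose $\alpha(t)$, using a closed excursion as in the return method of control theory
\cite{Coron}. Let $i\dot u=-(\alpha Z+\bar\alpha Z^\dagger)u$ with $u(0)=1$. Pulses of real or
imaginary $\alpha$ produce products $u=e^{ia_1X_1}\cdots e^{ia_nX_n}$, where each $X_i$ is
$Z+Z^\dagger$ or $i(Z-Z^\dagger)$. Let $\Pi_\sigma=|\sigma l\rangle\langle\sigma l|$. Consider the
complex span of the matrices $u^\dagger\Pi_-u$ with $\sum|a_i|<a$, for any given $a>0$.
Differentiation at $a_i=0$ shows that it contains all multiple commutators of $\Pi_-$ with $Z$ and
$Z^\dagger$. Numbering the sites $1,\dots,N$ from the left, we have
\[
[Z,|i\rangle\langle1|]=|i+1\rangle\langle1|,\qquad
[Z^\dagger,|i\rangle\langle j|]=|i-1\rangle\langle j|-|i\rangle\langle j+1| .
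\]
By induction the span contains every $|i\rangle\langle j|$. By reflection the same holds for $\Pi_+$.

We can therefore select $2N^2$ products such that, for each $\sigma$, the matrices
$u^\dagger\Pi_\sigma u$ span all Hermitian matrices. We reach each product by smooth pulses, hold it
during a pause with $\alpha=0$, and undo it by the reversed pulses. For small $a$ the whole sequence
fits into one period with $|\alpha|\le1/4$. Then $u(\tau)=1$ and
$i\partial_t+\alpha Z+\bar\alpha Z^\dagger=u\,i\partial_t\,u^\dagger$. This operator has spectrum
$\omega\mathbb{Z}$, and we take its null vectors $e_j=u(t)|j\rangle$ to define $P$. We write
$\rho^\sigma_j(t)=\langle\sigma l|u(t)|j\rangle$. For each $\sigma$, the rows $\rho^\sigma$ taken at the
pauses span $\mathbb{C}^N$.

{\it Second}, we put $\beta_\pm=\eta b_\pm(t)$ with a small $\eta$. Then $G$ exists, and
$w=\eta W+O(\eta^3)$, $h=\eta^2R+O(\eta^4)$, $k=O(\eta^2)$, where
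\begin{equation}\label{WR}
W_{\sigma m,j}=\sqrt{\sin q_m}\,\langle e^{im\omega t}b_\sigma\rho_j^\sigma\rangle,\qquad
R_{ij}=\sum_\sigma(b_\sigma\rho^\sigma_i,\Lambda\,b_\sigma\rho^\sigma_j).
\end{equation}
Let $\mathcal{B}$ be the set of pairs $p=(W_*,R_*)$ of a $2M\times N$ matrix and a Hermitian
$N\times N$ matrix, both of operator norm at most $3$. We measure pairs by the larger of the two
norms. We construct $b_\pm$, continuous in $p$, for which $(W,R)$ is uniformly close to $p$.

For fixed $\sigma$ the $MN$ functions $e^{im\omega t}\rho_j^\sigma$ are linearly independent. Indeed,
if a combination vanishes, then on each pause it vanishes separately for each $m$, and the rows at the
pauses span $\mathbb{C}^N$. Hence there are smooth functions $b^0_\sigma$, linear in $W_*$, that give
$W=W_*$. Let $R^0$ be the corresponding matrix $R$.

Since $\bar\rho^-_i\rho^-_j=(u^\dagger\Pi_-u)_{ij}$, there is a smooth real function $c(t)$, linear in
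$R_*-R^0$, with $\langle c\,\bar\rho_i^-\rho_j^-\rangle=(R_*-R^0)_{ij}$. Choose a constant $c_1$ larger
than $|c(t)|$ for all $t$ and $p$. For an integer $\nu$ set
\begin{equation}\label{lamb}
b_+=b_+^0,\qquad
b_-=b_-^0+\sqrt{\nu\omega}\left[\sqrt{c_1+c(t)}\,e^{i\nu\omega t}+\sqrt{c_1}\,e^{-i\nu\omega t}\right].
\end{equation}
Fourier coefficients of smooth functions decay faster than any power. So the change of $W$ and all
cross terms in $R$ vanish as $\nu\to\infty$. Moreover $\nu\omega\lambda_{m\mp\nu}\to\pm1$ for fixed $m$.
The two new terms therefore add $\langle(c_1+c)\bar\rho^-_i\rho^-_j\rangle$ and
$-\langle c_1\bar\rho^-_i\rho^-_j\rangle$ to $R_{ij}$ in the limit. Thus $(W,R)\to p$ uniformly on
$\mathcal{B}$.

We fix a large $\nu$ and then a small $\eta$, so that $\eta|b_\pm|\le1/16$ and, for all $p$,
\begin{equation}\label{close}
\big\|(w/\eta,\,h/\eta^2)-p\big\|\le\epsilon_0,\qquad\|k\|\le\epsilon_0 ,
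\end{equation}
with $\epsilon_0=1/15$.

{\it Third}, we return to Eq.~(\ref{phases}). It has the form $\beta_+=e^{-iK\omega t}\beta$ and
$\beta_-=e^{-iK\omega t}\bar\beta$, with $\beta=e^{-ilA}$. For the moment take instead
\[
\beta=\eta\,(b_+e^{iK\omega t}+\bar b_-e^{-iK\omega t}).
\]
Then $\beta_\pm=\eta(b_\pm+\bar b_\mp e^{-2iK\omega t})$, which converges weakly to $\eta b_\pm$ as
$K\to\infty$. By the continuity property there are $K_0$ and $\delta_0$ such that Eq.~(\ref{close})
holds with $\epsilon_0=2/15$ for all $K\ge K_0$ and $|\delta|\le\delta_0$. We fix such $K$ and $\delta$.

Next we produce $\alpha$ and $\beta$ as averages of rapid oscillations, as in the theory of relaxed
controls \cite{Warga}. Since $|\alpha|+|\beta|\le3/8$, the function
\begin{equation}\label{density}
\frac1{2\pi}\left[1+2\,{\rm Re}(\alpha e^{-i\vartheta})+2\,{\rm Re}(\beta e^{il\vartheta})\right]
\end{equation}
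is a strictly positive probability density on $[0,2\pi]$. Because $l\ge2$, the mean values of
$e^{i\vartheta}$ and $e^{-il\vartheta}$ are $\alpha$ and $\beta$. Let $\Theta(t,\xi)$, $0\le\xi\le1$, be
the inverse of its distribution function. We extend $\Theta$ to an even function of $\xi$ with
period $2$.

For integer $\nu'$ the function $A(t)=\Theta(t,\nu'\omega t/\pi)$ is $\tau$-periodic and continuous in
$(t,p)$. As $\nu'\to\infty$, the functions $e^{iA}$ and $e^{-ilA}$ converge weakly to $\alpha$ and
$\beta$. This remains true if $A$ is replaced by a Fej\'er mean that lies within $1/\nu'$ of it for all
$t$ and $p$. Then $f=\dot A$ has zero mean and finitely many harmonics. For large $\nu'$ the continuity
property gives a continuous family of such forces $f_p$, for which the true junction (\ref{model})
satisfies Eq.~(\ref{close}) with $\epsilon_0=1/5$.

{\it Fourth}, let $X$ and $Y$ be the $2M\times N$ matrices with columns $x_j$ and $y_j$, completed by
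zero columns. Then $X^\dagger X=Y^\dagger Y$. Equation (\ref{red}) holds for the $j$th columns, with
$z=e_j/\eta$, provided that
\begin{equation}\label{target}
\frac w\eta=X+Y-ik(X-Y),\qquad
\frac h{\eta^2}=i(Y^\dagger X-X^\dagger Y)-(X-Y)^\dagger k\,(X-Y).
\end{equation}
The last expression is Hermitian. Denote the pair of right-hand sides by $\mathcal{R}(p)$. Its norm is
at most $2+4/5$. By Eq.~(\ref{close}) the continuous map
\[
p\mapsto p-(w/\eta,h/\eta^2)+\mathcal{R}(p)
\]
sends $\mathcal{B}$ into itself. By Brouwer's theorem it has a fixed point. At this point
Eq.~(\ref{target}) holds exactly, so $Sx_j=y_j$. The constants $K_0$ and $\delta_0$ were chosen before
$X$ and $Y$, and (I) is proved.

Statement (II) expresses {\it causality}, in the spirit of Wigner's bound on time delay \cite{Wigner}.
The matrix $S_*$ will advance the wave by a small part of the period. In a periodic regime this amounts
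to storing it for almost a whole period, which needs memory. A related memory bound, for the sequential
emission of bosonic modes, is given in Ref.~\cite{Guo}. We may assume that $M$ is large, since otherwise
$r\le2M$ suffices after enlarging $c_*$.

Put $J=\lceil\sqrt M\rceil$ and $\epsilon=\sqrt{\ln M/M}$. Let $\mathcal{N}(t)$ be the sum of
$|\psi|^2$ over the junction and the first $J$ sites of both electrodes. Define
\[
v^{\rm in}_\sigma=\chi_{\sigma J}+i\chi_{\sigma,J+1},\qquad
v^{\rm out}_\sigma=\chi_{\sigma J}-i\chi_{\sigma,J+1}.
\]
For any Hermitian junction the continuity equation reads
$\dot{\mathcal{N}}=(|v^{\rm in}|^2-|v^{\rm out}|^2)/2$, with a sum over $\sigma$ understood.

In each open channel Eq.~(\ref{lead}) gives
$|v^{\rm in}_{\sigma m}|^2-|v^{\rm out}_{\sigma m}|^2=4(|x_{\sigma m}|^2-|y_{\sigma m}|^2)$. Hence the
condition $v^{\rm out}_{\sigma m}=e^{-2\pi im\epsilon}v^{\rm in}_{\sigma m}$ fixes $y_{\sigma m}/x_{\sigma m}$
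to be a phase factor. These factors define the diagonal matrix $S_*$. If $y=S_*x$ and $v(t)$ is the
open-channel part of $v^{\rm in}$, then the open-channel part of $v^{\rm out}$ is $v(t+\epsilon\tau)$.
Also, $v=0$ implies $x=0$.

Suppose that $S=S_*$ on a subspace of dimension $r$. Choose the scattering solutions linearly in $x$ on
this subspace, and impose three sets of linear conditions.

(a) The wave function vanishes at $t=0$ on all sites counted in $\mathcal{N}$. These are $N+2J$
conditions.

(b) In each electrode, $d_{\sigma m}=0$ for the $J$ closed channels nearest to each band edge. These
are $4J$ conditions.

(c) Each $v_\sigma$ is orthogonal to the eigenvectors of $D$ with eigenvalues above $\epsilon/2$. Here
$D$ is the $M\times M$ matrix of multiplication by the indicator $1_{[0,\epsilon\tau]}$, restricted to the
open harmonics.

To count the conditions (c) we use the standard trace argument \cite{Landau}. We have $0\le D\le1$ and
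${\rm tr}\,D=\epsilon M$. The $n$th Fourier coefficient of the indicator is at most $1/(\pi|n|)$ in
modulus, so Parseval's identity gives
\[
{\rm tr}(D-D^2)\le\frac2{\pi^2}\sum_{n\ge1}\frac{\min(n,M)}{n^2}=O(\ln M).
\]
An eigenvalue $\kappa>\epsilon/2$ obeys $1\le\kappa+(2/\epsilon)\kappa(1-\kappa)$. The number of such
eigenvalues is therefore at most $\epsilon M+O(\epsilon^{-1}\ln M)=O(\sqrt{M\ln M})$. In total we have
imposed $N+O(\sqrt{M\ln M})$ conditions. It remains to show that they force $x=0$.

Let $\gamma(t)=1-t/\tau$ on $(0,\tau)$, extended periodically. Integration by parts and (a) give
\begin{equation}\label{balance}
\langle\mathcal{N}\rangle=\frac\tau2\,\big\langle\gamma\,(|v^{\rm in}|^2-|v^{\rm out}|^2)\big\rangle .
\end{equation}
We have $\gamma(t)-\gamma(t-\epsilon\tau)=1_{[0,\epsilon\tau]}-\epsilon$. By (c), the open channels alone
contribute at most $-\epsilon\|v\|^2/2$ to the average on the right.

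Let $\mu$ be the norm of the closed-channel part of $\chi_J$. The closed-channel parts of $v^{\rm in}$
and $v^{\rm out}$ have norms at most $2\mu$. They change the average by at most
$8\mu\|v\|+8\mu^2\le\epsilon\|v\|^2/4+72\mu^2/\epsilon$. Hence
\begin{equation}\label{upper}
\langle\mathcal{N}\rangle\le-\frac{\tau\epsilon}8\|v\|^2+\frac{36\tau}\epsilon\,\mu^2 .
\end{equation}
On the other hand $(M+1)\omega\ge4$. By (b), the remaining closed channels have $|E_m|\ge2+J\omega$, so
that $|\lambda_m|\le\exp(-{\rm const}\cdot M^{-1/4})$. Comparing the sites $j=1$ and $j=J$ we get
$\langle\mathcal{N}\rangle\ge\|\chi_1\|^2\ge\exp({\rm const}\cdot M^{1/4})\,\mu^2$. For large $M$ this
exponential exceeds $36\tau/\epsilon$, because $\tau\le\pi(M+1)/2$. Then Eq.~(\ref{upper}) forces $v=0$,
and (II) is proved.

The forces used in (I) are complicated. We therefore return to the {\it two-harmonic force} (\ref{two})
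and derive (III). Let the open channels be $m=0$ and $m=m_1=\pm1$. For $\varphi=\pi/2$ a shift of time,
which only changes the phases of the entries of $S$, gives
\[
lA=F_1\sin\theta+\tfrac12F_2\sin2\theta,\qquad\theta=\omega t,\qquad
F_1=lf_1/\omega,\quad F_2=-lf_2/\omega .
\]
Fix $s=\pm s_0$ and $0<\varkappa<1-s_0$. We let $K\to\infty$ with $F=K/\varkappa$, $F_1=F+\xi_1$ and
$F_2=sF+\xi_2$, where $\xi_{1,2}$ stay bounded.

The function $g(\theta)=\cos\theta+s\cos2\theta$ decreases strictly on $(0,\pi)$ from $1+s$ to $-1+s$.
Define $\theta_\pm$ and $\theta_0$ in this interval by $g(\theta_\pm)=\mp\varkappa$ and $g(\theta_0)=0$.
Since $A$ is odd, the Fourier coefficients of $\alpha$ and $\beta_\pm$ are real. For fixed $m$ the method
of stationary phase \cite{Stein} gives
\begin{align}
\beta_{\sigma m}\equiv\langle e^{im\theta}\beta_\sigma\rangle
&=\sqrt{\frac2{\pi F|g'(\theta_\sigma)|}}\,\big[\cos(\Phi_\sigma-\sigma m\theta_\sigma)+O(F^{-1})\big],
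\label{sp}\\
\langle\alpha\rangle&=\sqrt{\frac{2l}{\pi F|g'(\theta_0)|}}\,\big[\cos\Phi_0+O(F^{-1})\big],\nonumber
\end{align}
where $\Phi_\sigma=lA(\theta_\sigma)+\sigma K\theta_\sigma-\pi/4$ and $\Phi_0=A(\theta_0)-\pi/4$.

The parameters $\xi$ enter $lA(\theta)$ as $\xi\cdot\zeta(\theta)$, with
$\zeta=(\sin\theta,\sin\theta\cos\theta)$. The vectors $\zeta(\theta_\pm)$ are linearly independent. So we
can choose a bounded $\xi$ with
\begin{equation}\label{zeros}
\Phi_+\equiv\Phi_-+m_1\theta_-\equiv\pi/2\pmod\pi .
\end{equation}
Then $\beta_{+,0}$ and $\beta_{-,m_1}$ are $O(F^{-3/2})$. The other two couplings, squared and multiplied
by $\sin q_m$, are asymptotic to $2\Gamma_\mp/(\pi F)$, where
\begin{equation}\label{gammas}
\Gamma_-=\frac{\sin q_0\,\sin\theta_-}{1+4s\cos\theta_-},\qquad
\Gamma_+=\frac{\sin q_{m_1}\sin\theta_+}{1+4s\cos\theta_+}.
\end{equation}
As $\varkappa\to0$, the ratio $\Gamma_-/\Gamma_+$ tends to $\sin q_0/\sin q_{m_1}$. As
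$\varkappa\to1-s_0$, it tends to infinity for $s>0$, where $\theta_+\to\pi$, and to zero for $s<0$, where
$\theta_-\to0$. Hence, for a suitable sign of $s$, the ratio is as close to one as we wish on some open
interval of $\varkappa$.

We also need $\langle\alpha\rangle$ not to be too small. Write
$\zeta(\theta_0)=c_-\zeta(\theta_-)+c_+\zeta(\theta_+)$, so that
\[
c_\pm=\frac{\sin\theta_0\,|\cos\theta_\mp-\cos\theta_0|}{\sin\theta_\pm\,(\cos\theta_--\cos\theta_+)} .
\]
These coefficients are analytic in $\varkappa$, and one of them, $c_\sigma$, diverges as
$\varkappa\to1-s_0$. We can thus fix $\varkappa$ in the above interval with $c_\sigma/l$ not an integer.
Raising $\Phi_\sigma$ by $\pi$ at fixed $\Phi_{-\sigma}$ preserves Eq.~(\ref{zeros}) and changes $\Phi_0$ by
$\pi c_\sigma/l$. For one of these two choices $|\cos\Phi_0|$ exceeds a positive constant independent of
$K$. With this choice $|\langle\alpha\rangle|$ is of exact order $F^{-1/2}$.

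Next we bound the effect of all other harmonics. The derivatives $g'$ and $g''$ have no common zero. By
van der Corput's lemma \cite{Stein}, all Fourier coefficients $a_n$ of any function
$a\in\{\alpha,\beta_\pm\}$ are $O(F^{-1/3})$, uniformly in $n$. Moreover $\sum|a_n|^2=1$. Let $\Omega$
multiply the $m$th harmonic by $(1+|m|)^{-1/2}$. Using the Hilbert--Schmidt norm and splitting the sum at
$|n|=F$, we obtain
\[
\|\Omega a\Omega\|^2\le{\rm const}\sum_n|a_n|^2\,\frac{\ln(2+|n|)}{1+|n|}=O(\epsilon_F^2),\qquad
\epsilon_F=F^{-1/3}\ln F .
\]
The operator $\Omega^{-1}\Lambda\Omega^{-1}$ is bounded. Hence
$\|\Omega B^\dagger\Lambda B\Omega\|=O(\epsilon_F^2)$, and also $\|C\Omega\|=O(\epsilon_F)$.

Now let $P$ project on the time-independent vectors, so that $\Omega P=P$. The operator
$\Omega\,i\partial_t\,\Omega$ has a bounded inverse on the range of $Q$. For $|\delta|\le\epsilon_F$ the
Neumann series shows that $G$ exists and that $\|\Omega^{-1}G\Omega^{-1}\|=O(1)$. Equation (\ref{hwk})
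then gives
\begin{equation}\label{eff}
h=-\delta+\langle\alpha\rangle(Z+Z^\dagger)+O(\epsilon_F^2),\qquad w=CP+O(\epsilon_F^2),\qquad
k=O(\epsilon_F^2).
\end{equation}
Notice that $\epsilon_F^2=o(F^{-1/2})$, and that $\|w\|=O(F^{-1/2})$ by Eq.~(\ref{sp}).

The middle eigenvalue of $Z+Z^\dagger$ is zero and is simple. Its eigenvector has nonzero components of
equal modulus on the two edge sites. The middle eigenvalue of $h$ is therefore
$-\delta+O(\epsilon_F^2)$. It is continuous in $\delta$, so it vanishes at some $\delta=O(\epsilon_F^2)$,
and this fixes $U_0$. The null vector $z_0$ of $h$ tends to the above eigenvector. All other eigenvalues of
$h$ have modulus of order $F^{-1/2}$.

The component of the first equation (\ref{red}) along $z_0$ says that $x-y$ is orthogonal to $wz_0$. The
other components say that the part of $z$ orthogonal to $z_0$ is $O(1)$ for $|x|=1$. The second equation
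(\ref{red}) then says that $x+y$ is parallel to $wz_0$, up to $o(1)$. Hence $S=2\Pi-1+o(1)$, where $\Pi$
projects on $wz_0$. By Eqs.~(\ref{sp})--(\ref{eff}), the direction of $wz_0$ approaches that of
$\sqrt{\Gamma_-}\,|L,0\rangle\pm\sqrt{\Gamma_+}\,|R,m_1\rangle$. Therefore
\begin{equation}\label{final}
T^{LR}(E)\to\frac{4\Gamma_-\Gamma_+}{(\Gamma_-+\Gamma_+)^2},\qquad T^{RL}(E)\to0,\qquad|f_2/f_1|\to s_0 .
\end{equation}
Since $\Gamma_-/\Gamma_+$ can be taken arbitrarily close to one, (III) is proved.

The physical origin of the effect (III) is St\"uckelberg interference \cite{SAN}. A strong force sweeps
each edge level of the barrier through the band of its electrode twice per period. The two passages can
cancel for one sideband while they do not cancel for the next. The second harmonic makes the two edges
inequivalent. A single barrier state is then connected to the left electrode only at the energy $E$, and to
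the right electrode only at $E\pm\omega$. This happens at the phase where the elastic theory of
Ref.~\cite{FMF} forbids rectification, and for an arbitrarily small fraction of the second harmonic. In (I)
the force instead suppresses the average hopping, as in dynamic localization \cite{DK}. All $N$ barrier
states become resonant together, and the waveform sets their couplings and their energies.

The rectification is not confined to a single point of the spectrum, even if the force creates bound states
in the continuum. Away from the thresholds $E_m=\pm2$, the operator $\mathcal{A}=\cH+iC^\dagger C$ is analytic
in $E$, and it is invertible for ${\rm Im}\,E>0$. So $\phi=2i\mathcal{A}^{-1}C^\dagger x$ is meromorphic. At a
real pole its leading coefficient $\phi_0$ would obey $\mathcal{A}\phi_0=\mathcal{A}^\dagger\phi_0=0$ and
$C\phi_0=0$. The next order would give $(\phi_0,\partial_E\mathcal{A}\,\phi_0)=0$. But this product is at
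least $\|\phi_0\|^2$, because $\partial_E\lambda_m>0$ in closed channels. Hence $S$ is continuous in $E$, and
$\Delta T$ stays close to one in a window of energies.

We have not bounded the width of this window from below, and we do not claim that the energy-integrated
current is maximal. The proof of (I) also gives no explicit values of $K_0$, $\delta_0$ or the number of
harmonics. For an observation, (III) is the simpler scheme. It needs a photon energy below the bandwidth of
the electrodes, a gate that tunes $U_0$ to a multiphoton resonance, and a voltage amplitude comparable with
the barrier height. The single-band description must remain valid at such amplitudes. Our results apply
equally to waveguide arrays, resonator chains and optical lattices described by Eq.~(\ref{model}).

\begin{thebibliography}{30}
\bibitem{Reimann} P. Reimann, Phys. Rep. {\bf 361}, 57 (2002).
\bibitem{FYZ} S. Flach, O. Yevtushenko, and Y. Zolotaryuk, Phys. Rev. Lett. {\bf 84}, 2358 (2000).
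\bibitem{FMF} M. V. Fistul, A. E. Miroshnichenko, and S. Flach, {\it AC field induced quantum rectification
effect in tunnel junctions}, arXiv:cond-mat/0309302.
\bibitem{LSK} H. Li, B. Shapiro, and T. Kottos, arXiv:1809.05595.
\bibitem{MB} M. Moskalets and M. B\"uttiker, Phys. Rev. B {\bf 66}, 205320 (2002).
\bibitem{KLH} S. Kohler, J. Lehmann, and P. H\"anggi, Phys. Rep. {\bf 406}, 379 (2005).
\bibitem{RG} N. Rohling and F. Grossmann, arXiv:1012.4663.
\bibitem{SW} C. A. Stafford and N. S. Wingreen, Phys. Rev. Lett. {\bf 76}, 1916 (1996).
\bibitem{SHK} M. Strass, P. H\"anggi, and S. Kohler, Phys. Rev. Lett. {\bf 95}, 130601 (2005).
\bibitem{GPH} J. Gong, D. Poletti, and P. H\"anggi, arXiv:cond-mat/0702668.
\bibitem{Fan} S. Buddhiraju, A. Dutt, M. Minkov, I. A. D. Williamson, and S. Fan, Nat. Commun. {\bf 12},
2401 (2021).
\bibitem{Feshbach} H. Feshbach, Ann. Phys. (N.Y.) {\bf 5}, 357 (1958).
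\bibitem{Coron} J.-M. Coron, Math. Control Signals Syst. {\bf 5}, 295 (1992).
\bibitem{Warga} J. Warga, {\it Optimal Control of Differential and Functional Equations} (Academic Press,
New York, 1972).
\bibitem{Wigner} E. P. Wigner, Phys. Rev. {\bf 98}, 145 (1955).
\bibitem{Guo} F. Guo, F. Mueller, and Y. Liu, arXiv:2609.05250.
\bibitem{Landau} H. J. Landau, Acta Math. {\bf 117}, 37 (1967).
\bibitem{Stein} E. M. Stein, {\it Harmonic Analysis} (Princeton University Press, 1993), Chap.~VIII. We use
van der Corput's lemma in the following form: if $|\Phi^{(n)}|\ge F$ on an interval, with $n\ge2$, and $a$ is
a $C^1$ amplitude, then $|\int e^{i\Phi}a\,d\theta|\le c_nF^{-1/n}(\sup|a|+\int|a'|d\theta)$, where $c_n$
depends only on $n$.
\bibitem{SAN} S. N. Shevchenko, S. Ashhab, and F. Nori, Phys. Rep. {\bf 492}, 1 (2010).
\bibitem{DK} D. H. Dunlap and V. M. Kenkre, Phys. Rev. B {\bf 34}, 3625 (1986).
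\end{thebibliography}

\end{document}
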